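\documentclass[11pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bk}{\backslash}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inj}{\operatorname{inj}}

\title{A short proof of the improved sup-norm bounds\\ for locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
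Let $Y$ be a locally symmetric space of noncompact type, with dimension $n$
and rank $r$. Lutsko recently improved Sarnak's bound $T^{(n-r)/2}$ for joint
eigenfunctions whose spectral parameter is tempered, regular and of size $T$.
We give a short proof of his theorems. The uniform estimate for the spherical
function on which they rest is obtained here from a monotone quantity and one
integration by parts, with no stationary phase. The proof gives the saving
$(\log T)^{-r/2}$ in all of his settings, including compact subsets of
arbitrary quotients and the range $y\leq T^\beta$, $\beta<1/2$, in real
hyperbolic cusps.
\end{abstract}

\section{Introduction}

Let $X=G/K$ be a symmetric space of noncompact type, where $G$ is connected
and semisimple with finite center and $K$ is a maximal compact subgroup. For a
discrete torsion-free subgroup $\Gamma<G$, put $Y=\Gamma\bk X$. Set
\[
 n=\dim X,\qquad r=\operatorname{rank}X,\qquad q=n-r .
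\]
Throughout, $\phi\in L^2(Y)$ is a joint eigenfunction of the invariant
differential operators on $X$ with $\norm\phi_2=1$. Its spectral parameter
$\lambda$ is assumed tempered, that is, $\lambda\in\fa^*$, and we write
$T=1+\norm\lambda$. A sequence $\phi_j$ is \emph{uniformly regular} if the
vectors $\lambda_j/\norm{\lambda_j}$ stay in a compact subset of an open Weyl
chamber. When $Y$ is a real hyperbolic manifold of finite volume, with fixed
cusp coordinates, $Y_\beta$ denotes the union of the compact core and the
points of the cusps at height $y\leq T^\beta$.

Sarnak \cite{Sarnak} showed that $\abs\phi\ll T^{q/2}$ on compact sets. The
following two improvements are the main results of Lutsko \cite{Lutsko}.

\begin{theorem}[Strict Sarnak bound]\label{thm:main}
Let $\phi_j$ be uniformly regular, with $T_j\to\infty$. Then
$\norm{\phi_j}_{L^\infty(U)}=o_U(T_j^{q/2})$ for each compact $U\subset Y$.
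If $Y$ is real hyperbolic of finite volume and $0<\beta<1/2$, then also
$\norm{\phi_j}_{L^\infty(Y_\beta)}=o_\beta(T_j^{q/2})$.
\end{theorem}

\begin{theorem}[Logarithmic improvement]\label{thm:log}
Let $\phi_j$ be as above, and assume that the injectivity radius of $Y$ has a
positive lower bound. Then
\[
 \norm{\phi_j}_{L^\infty(Y)}\ll T_j^{q/2}(\log T_j)^{-r/2},
\]
uniformly for directions in a fixed compact regular set. This applies to
compact quotients and to convex cocompact real hyperbolic quotients.
\end{theorem}

We deduce both from one slightly stronger statement. Regularity is measured by
\[
 \tau(\lambda)=\min_{\alpha\in\Sigma}\abs{\lambda(\alpha^\vee)},
\]
where $\Sigma$ is the set of restricted roots and $\alpha^\vee$ is the coroot
of $\alpha$.

\begin{theorem}[Pointwise bound]\label{thm:point}
Let $0<\eta\leq1$ and suppose that $\tau(\lambda)\geq\eta\norm\lambda$. Then
\[
 \abs{\phi(x)}\ll T^{q/2}(1+\log T)^{-r/2}
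\]
in each of the following cases.
\begin{itemize}
\item[\textup{(i)}] $\inj_Y(x)\geq\iota>0$. The constant depends only on $X$,
$\eta$ and $\iota$.
\item[\textup{(ii)}] $Y$ is real hyperbolic of finite volume, $0<\beta<1/2$
and $x\in Y_\beta$. The constant depends only on $Y$, its cusp coordinates,
$\eta$ and $\beta$.
\end{itemize}
\end{theorem}

\subsection{The sup-norm problem and spherical functions}

On compact manifolds without conjugate points, B\'erard \cite{Berard} gained a
factor $(\log T)^{-1/2}$ over the general bound for Laplace eigenfunctions by
following the wave kernel for a time of order $\log T$. For Hecke
eigenfunctions on arithmetic quotients, amplification can save a power of $T$,
as Iwaniec and Sarnak \cite{IS} first showed. Lutsko's argument is of the
first kind. It narrows the spectral window to width $1/R$ in all $r$
directions, at the cost of a kernel supported in a ball of radius
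$R\asymp\log T$. It therefore needs the spherical function $\varphi_\lambda$
to decay in $\lambda$ uniformly on a growing ball.

This uniformity is the main difficulty. The stationary phase estimates of
Duistermaat--Kolk--Varadarajan \cite{DKV}, Marshall \cite{Marshall},
Blomer--Pohl \cite{BP} and Matz--Templier \cite{MT} on general semisimple
groups concern bounded sets. The bound of Brumley--Marshall--Matz--Peterson
\cite{BMMP} for general groups is global, but it allows polynomial growth in
$\lambda$. Lutsko \cite[Section~3]{Lutsko} reopens Marshall's proof. He tracks
the dependence on $R$ through its resolution of the root hyperplanes and its
normal forms, and he controls the nonstationary region by semialgebraic
geometry. Proposition~\ref{prop:sph} below replaces both Marshall's theorem
and this refinement of it.

\subsection{Proof plan and the energy viewpoint}

Along a ray, $\varphi_\lambda$ is the average of the components of a vector
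$u(t)\in\mathbb C^W$ that solves an explicit first-order linear system. The
energy $E=\abs u^2$ is nonincreasing. Thus any decay achieved by distance $1$
persists at all larger distances, and the problem of uniformity in $R$
disappears. Up to distance $1$, each root $\alpha$ contributes to $(\log E)'$
a nonpositive term, which is at most $-m_\alpha/t$ plus an oscillating part.
One integration by parts disposes of the oscillating part. In rank one, $E/2$
is Sonin's classical function
$\varphi^2+(\varphi')^2/(\norm\lambda^2+\norm\rho^2)$.

The monotonicity of $E$ is not new. It is the argument by which de Jeu
\cite{deJeu} bounded the Dunkl kernel and Opdam
\cite[Proposition~6.1]{Opdam} bounded its curved analogue; see also
\cite{Schapira}. In the flat (Dunkl) setting, R\"osler and de Jeu \cite{RdJ}
extracted decay from the oscillation in the corresponding system. Langen
\cite{Langen} and Chang--Li--Wen--Wu \cite{CLWW} made that decay uniform up to
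the walls, by changes of unknown and an induction over sectors. Our
contribution is to use the oscillation inside the identity for $(\log E)'$.
There every root has the favorable sign, so the roots can be treated one at a
time and no induction is needed.

Section~\ref{s:prelim} states the standard results we use, none of which
involves decay of $\varphi_\lambda$ in $\lambda$, and counts orbit points.
Section~\ref{s:sph} proves the spherical estimate. Sections~\ref{s:kernel}
and~\ref{s:proof} carry out the pretrace argument of Sarnak and Lutsko. Since
our spherical estimate holds for all real $\lambda$ and all group elements, a
single kernel bound covers the identity, the thick part and the cusps.

\section{Notation and preliminaries}\label{s:prelim}

Implied constants depend only on $X$ unless we say otherwise. Let $d$ be the
distance on $X$, and put $\abs g=d(gK,K)$. Write $\fa$ for a Cartan subspace,
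$W$ for the Weyl group, $\Sigma^+$ for the positive roots, $m_\alpha$ for
their multiplicities, and $\sigma_\alpha H=H-\alpha(H)\alpha^\vee$ for the
root reflections. Set
\[
 \rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,
 \qquad m=\min_{\alpha\in\Sigma^+}m_\alpha .
\]
We have $\sum_{\alpha\in\Sigma^+}m_\alpha=q$. A real hyperbolic space has just
one positive root, so there $m=q$. Haar measure is normalized so that
$L^2(Y)=L^2(\Gamma\bk G)^K$ isometrically.

\subsection{Spherical inversion and Paley--Wiener theory}

The facts in this subsection can be found in \cite[Chapter~IV]{Helgason}. The
spherical function $\varphi_\lambda$ is $K$-bi-invariant, equals $1$ at the
identity, and is $W$-invariant in $\lambda$. For
$\kappa\in C_c^\infty(K\bk G/K)$ put
$\widehat\kappa(\lambda)=\int_G\kappa\,\varphi_{-\lambda}$ and
$\kappa^*(g)=\overline{\kappa(g^{-1})}$. The transform of $\kappa^**\kappa$ is
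$\abs{\widehat\kappa}^2$ on $\fa^*$. A joint eigenfunction with parameter
$\lambda$ satisfies
\begin{equation}\label{eq:eigen}
 \int_G\phi(h)\kappa(h^{-1}g)\dd h=\widehat\kappa(\lambda)\phi(g).
\end{equation}
The inversion formula reads
\begin{equation}\label{eq:inversion}
 \kappa(g)=c_X\int_{\fa^*}\widehat\kappa(\mu)\varphi_\mu(g)
 \abs{\mathbf c(\mu)}^{-2}\dd\mu ,
\end{equation}
where the density $\abs{\mathbf c(\mu)}^{-2}$ is $W$-invariant and is
$O((1+\norm\mu)^q)$. The Paley--Wiener theorem of Gangolli \cite{Gangolli}
says the following. If a $W$-invariant function on $\fa^*$ is the Euclidean
Fourier transform of a smooth function supported in $\norm H\leq R$, then it
equals $\widehat\kappa$ for some $\kappa\in C_c^\infty(K\bk G/K)$ supported in
$\abs g\leq R$.

\subsection{The first-order equations}

For each $\lambda\in\fa^*$ there is a smooth function
$f_\lambda\colon\fa\to\mathbb C$ with $f_\lambda(0)=1$ such that
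\begin{equation}\label{eq:cherednik}
 \partial_\xi f_\lambda(Z)
 +\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(\xi)
 \frac{f_\lambda(Z)-f_\lambda(\sigma_\alpha Z)}{1-\ee^{-2\alpha(Z)}}
 =(\ii\lambda+\rho)(\xi)\,f_\lambda(Z)
\end{equation}
for all $\xi\in\fa$ and all regular $Z\in\fa$, and such that
\begin{equation}\label{eq:average}
 \varphi_\lambda(\exp Z)=\frac1{\abs W}\sum_{w\in W}f_\lambda(wZ)
 \qquad(Z\in\fa).
\end{equation}
Indeed, $f_\lambda$ is Opdam's eigenfunction $G_{\ii\lambda}$ of the Cherednik
operators \cite[Theorem~3.15]{Opdam}, for the root system $2\Sigma$ with
multiplicities $k_{2\alpha}=m_\alpha/2$. Its average over $W$ is the
Heckman--Opdam hypergeometric function, which for these multiplicities is the
spherical function \cite[Part~I, Chapter~5]{HS}. The formulas and the
normalization are also recorded in \cite[Section~2]{Schapira}. We use nothing
else from this theory.

\subsection{Orbit geometry and cusps}

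Given $x\in Y$, choose a lift $p\in X$ and put $d_\gamma=d(p,\gamma p)$. As
$\Gamma$ acts freely, $d_\gamma>0$ for $\gamma\neq e$. The short loops at $x$
enter our estimates through
\[
 \Xi(x)=1+\sum_{\gamma\neq e,\ d_\gamma\leq1}d_\gamma^{-m/2}.
\]
Fix $h_X>0$ such that balls of radius $R$ in $X$ have volume
$O(\ee^{h_XR})$.

\begin{lemma}[Orbit sums]\label{lem:orbit}
\leavevmode
\begin{itemize}
\item[\textup{(a)}] For $R\geq1$ we have
$\sum_{\gamma\neq e,\ d_\gamma\leq R}\min(d_\gamma,1)^{-m/2}
\ll\ee^{h_XR}\,\Xi(x)$.
\item[\textup{(b)}] If $\inj_Y(x)\geq\iota>0$, then $\Xi(x)\ll_\iota1$.
\item[\textup{(c)}] If $Y$ is real hyperbolic of finite volume and
$x\in Y_\beta$ with $\beta>0$, then $\Xi(x)\ll_Y T^{q\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The terms with $d_\gamma\leq1$ sum to less than $\Xi(x)$, so it is enough
to count the $\gamma$ with $d_\gamma\leq R$. A maximal $\frac12$-separated
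subset of $B(p,R)$ has $O(\ee^{h_XR})$ points, and the balls of radius
$\frac12$ about these points cover $B(p,R)$. If one such ball contains
$\gamma p$ and $\gamma'p$, then $d_{\gamma^{-1}\gamma'}\leq1$. So each ball
contains at most $\#\{\gamma:d_\gamma\leq1\}\leq\Xi(x)$ orbit points.

(b) The orbit is $2\iota$-separated. By comparing volumes, the sum defining
$\Xi(x)$ has $O_\iota(1)$ terms, and each is at most $(2\iota)^{-m/2}$.

(c) Each of the finitely many cusps has the form $\Gamma_\infty\bk B$, where
$B=\R^q\times(y_0,\infty)$ is a horoball in the upper half-space, disjoint
from $\gamma B$ for $\gamma\notin\Gamma_\infty$. The group $\Gamma_\infty$
preserves the height and acts on $\R^q$ by Euclidean isometries, with quotient
a compact flat manifold. Removing the regions $y>\ee y_0$ from $Y$ leaves a
compact set, on which (b) applies. So let $p=(z,y)$ with
$\ee y_0<y\leq T^\beta$.

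If $d_\gamma\leq1$, then $\gamma p\in B$, and hence $\gamma\in\Gamma_\infty$.
From $2\sinh(d_\gamma/2)=\abs{\gamma z-z}/y$ we then get
$d_\gamma\leq\abs{\gamma z-z}/y\leq2d_\gamma\leq 2$. The orbit
$\Gamma_\infty z$ is uniformly separated, independently of $z$, so for every
$L>0$ there are $O_Y(L^q)$ elements $\gamma\neq e$ with
$\abs{\gamma z-z}\leq L$. Grouping the terms according to
$2^{-j}y<\abs{\gamma z-z}\leq2^{1-j}y$ and recalling that $m=q$, we obtain
\[
 \Xi(x)\ll_Y1+\sum_{j\geq0}(2^{-j}y)^q\,2^{jq/2}\ll1+y^q\ll T^{q\beta}.
 \qedhere
\]
\end{proof}

\section{Uniformity in the spherical estimate}\label{s:sph}

\begin{proposition}[Root-product estimate]\label{prop:sph}
For all $\lambda\in\fa^*$, all unit vectors $H\in\fa$ and all $t\geq0$,
\begin{equation}\label{eq:product}
 \abs{\varphi_\lambda(\exp tH)}\ll\prod_{\alpha\in\Sigma^+}
 \bigl(1+\tau(\lambda)\min(t,1)\abs{\alpha(H)}\bigr)^{-m_\alpha/2}.
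\end{equation}
In particular, for all $\lambda\in\fa^*$ and $g\in G$,
\begin{equation}\label{eq:decay}
 \abs{\varphi_\lambda(g)}\ll
 \bigl(1+\tau(\lambda)\min(\abs g,1)\bigr)^{-m/2}.
\end{equation}
\end{proposition}

\begin{proof}
The roots span $\fa^*$, so $\max_\alpha\abs{\alpha(H)}\gg1$ for unit $H$.
Hence \eqref{eq:decay} follows from \eqref{eq:product} and the Cartan
decomposition. In proving \eqref{eq:product} we may assume, by $W$-invariance
and continuity, that $b_\alpha:=\alpha(H)>0$ for all $\alpha\in\Sigma^+$. Put
\[
 u_w(t)=f_\lambda(twH),\qquad E(t)=\sum_{w\in W}\abs{u_w(t)}^2 .
\]
Then $E(0)=\abs W$, and \eqref{eq:average} with Cauchy--Schwarz gives
\begin{equation}\label{eq:phi-E}
 \abs{\varphi_\lambda(\exp tH)}^2\leq E(t)/E(0).
\end{equation}

\paragraph{The system along a ray.}
Since $(1-\ee^{-2x})^{-1}=\frac12(1+\coth x)$, equation \eqref{eq:cherednik}
for $f=f_\lambda$ can be written as
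\[
 \partial_\xi f(Z)=\ii\lambda(\xi)f(Z)
 +\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(\xi)
 \Bigl[f(\sigma_\alpha Z)-\coth(\alpha(Z))
 \bigl(f(Z)-f(\sigma_\alpha Z)\bigr)\Bigr].
\]
Take $\xi=wH$ and $Z=twH$. Let $\epsilon_{w,\alpha}=\pm1$ be the sign of the
root $w\alpha$. As $\alpha$ runs through $\Sigma^+$, so does
$\epsilon_{w,\alpha}w\alpha$. This root has multiplicity $m_\alpha$, takes the
value $\epsilon_{w,\alpha}b_\alpha$ at $wH$, and reflects $wH$ to
$w\sigma_\alpha H$. Reindexing the sum therefore gives, for $t>0$,
\begin{equation}\label{eq:system}
 u_w'=\ii\lambda(wH)u_w+\frac12\sum_{\alpha\in\Sigma^+}m_\alpha b_\alpha
 \Bigl[\epsilon_{w,\alpha}u_{w\sigma_\alpha}
 -\coth(tb_\alpha)\bigl(u_w-u_{w\sigma_\alpha}\bigr)\Bigr].
\end{equation}
A nonzero solution of a linear system never vanishes, so $E>0$. We may thus
define
\[
 z_{w,\alpha}=\frac{u_{w\sigma_\alpha}\overline{u_w}}{E},
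 \qquad \theta_\alpha=\sum_{w\in W}z_{w,\alpha}.
\]

\paragraph{The energy decreases.}
The substitution $w\mapsto w\sigma_\alpha$ conjugates $z_{w,\alpha}$ and
changes the sign of $\epsilon_{w,\alpha}$. So $\theta_\alpha$ is real and
$\sum_w\epsilon_{w,\alpha}z_{w,\alpha}$ is purely imaginary. By
Cauchy--Schwarz, $\abs{z_{w,\alpha}}\leq1$ and $\abs{\theta_\alpha}\leq1$.
Insert \eqref{eq:system} into
$E'=2\operatorname{Re}\sum_wu_w'\overline{u_w}$. Only the $\coth$ terms
survive, and since $b\coth(tb)\geq1/t$ we find
\begin{equation}\label{eq:energy}
 \frac{E'}{E}
 =-\sum_{\alpha\in\Sigma^+}m_\alpha b_\alpha\coth(tb_\alpha)(1-\theta_\alpha)
 \leq-\sum_{\alpha\in\Sigma^+}m_\alpha\frac{1-\theta_\alpha}{t}\leq0 .
\end{equation}
In particular $E(t)\leq E(1)$ for $t\geq1$. By \eqref{eq:phi-E} and
\eqref{eq:energy}, it now suffices to show that for each $\alpha\in\Sigma^+$
and $0<t\leq1$,
\begin{equation}\label{eq:claim}
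 \int_0^t\bigl(1-\theta_\alpha(s)\bigr)\frac{\dd s}{s}
 \geq\log(1+\Omega t)-O(1),
 \qquad \Omega:=\tau(\lambda)b_\alpha .
\end{equation}

\paragraph{The cross terms oscillate.}
The integrand in \eqref{eq:claim} is nonnegative. So the claim is trivial if
$\Omega t\leq1$, and otherwise we may restrict the integral to
$[1/\Omega,t]$. There the term $1$ contributes $\log(\Omega t)$. It remains to
prove that $\int_{1/\Omega}^tz(s)\dd s/s=O(1)$ for each $z=z_{w,\alpha}$.

For $0<s\leq1$ and $0<b\ll1$ we have $b\leq b\coth(sb)\leq b+1/s\ll1/s$. Hence
\eqref{eq:system} and \eqref{eq:energy} give, for every $v\in W$,
\[
 u_v'(s)=\ii\lambda(vH)u_v(s)+O\bigl(\sqrt{E(s)}/s\bigr),
 \qquad E'(s)=O\bigl(E(s)/s\bigr),
\]
with constants independent of $\lambda$ and $H$. It follows that
\[
 z'=\ii\omega z+O(1/s),\qquad
 \omega=\lambda(w\sigma_\alpha H)-\lambda(wH)
 =-b_\alpha\,\lambda(w\alpha^\vee).
\]
Since $w\alpha^\vee$ is a coroot, $\abs\omega\geq\Omega$. Substitute
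$z=z'/(\ii\omega)+O(1/(\Omega s))$ and integrate by parts, using
$\abs z\leq1$:
\[
 \int_{1/\Omega}^t z(s)\frac{\dd s}{s}
 =\frac1{\ii\omega}\Bigl[\frac{z(s)}s\Bigr]_{1/\Omega}^t
 +O\Bigl(\frac1\Omega\int_{1/\Omega}^\infty\frac{\dd s}{s^2}\Bigr)=O(1).
\]
This proves \eqref{eq:claim}, and with it the proposition.
\end{proof}

\begin{remark}[Comparison]
Let $R\geq1$, $\norm Z\leq R$ and $\tau(\lambda)\geq\eta\norm\lambda$. Then
\eqref{eq:product} implies
\[
 \abs{\varphi_\lambda(\exp Z)}\ll_\eta R^{q/2}
 \prod_{\alpha\in\Sigma^+}
 \bigl(1+\norm\lambda\abs{\alpha(Z)}\bigr)^{-m_\alpha/2}.
\]
For fixed $R$ this is Marshall's bound \cite[Theorem~1.3]{Marshall} for real
parameters. For growing $R$ it is \cite[Proposition~2.1]{Lutsko}, with
$R^{q/2}$ in place of an exponential in $R$.
\end{remark}

\section{The automorphic kernel}\label{s:kernel}

The following test function is that of \cite[Section~4]{Lutsko}, except that a
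nonnegative bump removes the need to normalize it.

\begin{lemma}[Spectral peak]\label{lem:peak}
For every $\lambda\in\fa^*$ and $R\geq1$ there is
$\kappa\in C_c^\infty(K\bk G/K)$ with $\widehat\kappa(\lambda)\geq1$ such that
$\Phi=\kappa^**\kappa$ is supported in $\abs g\leq R$ and satisfies
\begin{equation}\label{eq:peak}
 \abs{\Phi(g)}\ll\frac{T^q}{R^r}
 \bigl(1+\tau(\lambda)\min(\abs g,1)\bigr)^{-m/2}\qquad(g\in G).
\end{equation}
\end{lemma}

\begin{proof}
Fix a real, even, smooth function on $\fa$ of integral $1$, supported in
$\norm H\leq1/4$, and let $\psi$ be the square of its Fourier transform. Then
$\psi$ is a nonnegative Schwartz function on $\fa^*$ with $\psi(0)=1$. By the
Paley--Wiener theorem there is $\kappa$, supported in $\abs g\leq R/2$, with
\[
 \widehat\kappa(\mu)=\sum_{w\in W}\psi\bigl(R(w\mu-\lambda)\bigr).
\]
Clearly $\widehat\kappa(\lambda)\geq1$, and $\Phi$ is supported in
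$\abs g\leq R$. We have
$\widehat\Phi(\mu)\leq\abs W\sum_w\psi(R(w\mu-\lambda))^2$, so
\eqref{eq:inversion} and $W$-invariance give
\[
 \abs{\Phi(g)}\ll\int_{\fa^*}\psi\bigl(R(\mu-\lambda)\bigr)^2
 \abs{\varphi_\mu(g)}\,(1+\norm\mu)^q\dd\mu .
\]
Put $\mu=\lambda+\nu/R$ and $\ell=\min(\abs g,1)$. Since $R\geq1$ and $\tau$
is Lipschitz,
\[
 1+\norm\mu\leq T(1+\norm\nu),\qquad
 1+\tau(\lambda)\ell\ll(1+\norm\nu)\bigl(1+\tau(\mu)\ell\bigr).
\]
Applying \eqref{eq:decay} to $\varphi_\mu$, we obtain
\[
 \abs{\Phi(g)}\ll\frac{T^q}{R^r}\bigl(1+\tau(\lambda)\ell\bigr)^{-m/2}
 \int_{\fa^*}\psi(\nu)^2(1+\norm\nu)^{q+m/2}\dd\nu ,
\]
and the last integral is a finite constant.
\end{proof}

\begin{proposition}[Pretrace bound]\label{prop:pretrace}
For all $x\in Y$ and $R\geq1$,
\begin{equation}\label{eq:master}
 \abs{\phi(x)}^2\ll\frac{T^q}{R^r}
 \left(1+\frac{\ee^{h_XR}\,\Xi(x)}{(1+\tau(\lambda))^{m/2}}\right).
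\end{equation}
\end{proposition}

\begin{proof}
Let $x=\Gamma gK$, and take $\kappa$ and $\Phi$ from Lemma~\ref{lem:peak}. The
locally finite sum $P(h)=\sum_{\gamma\in\Gamma}\kappa(h^{-1}\gamma g)$ defines
a smooth, compactly supported function on $\Gamma\bk G$. By \eqref{eq:eigen},
$\widehat\kappa(\lambda)\phi(x)=\int_{\Gamma\bk G}\phi P$. Cauchy--Schwarz and
unfolding then give
\[
 \abs{\phi(x)}^2\leq\int_{\Gamma\bk G}\abs P^2
 =\sum_{\gamma\in\Gamma}\int_G\overline{\kappa(h^{-1}g)}\,
 \kappa(h^{-1}\gamma g)\dd h
 =\sum_{\gamma\in\Gamma}\Phi(g^{-1}\gamma g).
\]
Here $\abs{g^{-1}\gamma g}=d_\gamma$, so only terms with $d_\gamma\leq R$
occur. By \eqref{eq:peak}, the identity contributes $O(T^qR^{-r})$. For the
other terms use \eqref{eq:peak}, the inequality $1+\tau\ell\geq(1+\tau)\ell$
for $0\leq\ell\leq1$, and Lemma~\ref{lem:orbit}(a).
\end{proof}

\section{Proof of the theorems}\label{s:proof}

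\begin{proof}[Proof of Theorem~\ref{thm:point}]
The hypothesis gives $1+\tau(\lambda)\geq\eta T$. Put $\delta=m/2$ in case
(i), and $\delta=q(\frac12-\beta)$ in case (ii), where $m=q$. In both cases
$\delta>0$, and parts (b) and (c) of Lemma~\ref{lem:orbit} give
$\Xi(x)\ll T^{m/2-\delta}$. Choose
\[
 R=1+\frac{\delta}{h_X}\log T .
\]
Then $\ee^{h_XR}\ll T^\delta$, so the bracket in \eqref{eq:master} is bounded.
Hence $\abs{\phi(x)}^2\ll T^q(1+\log T)^{-r}$, with the stated dependence of
the constants.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:log}]
On a compact set of regular directions $\tau$ has a positive minimum. Thus
$\tau(\lambda_j)\geq\eta\norm{\lambda_j}$, with $\eta$ depending only on that
set. The injectivity radius is bounded below on any compact $U\subset Y$, and
$(1+\log T_j)^{-r/2}\to0$. So the two assertions of Theorem~\ref{thm:main}
follow from cases (i) and (ii) of Theorem~\ref{thm:point}. The estimate in
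Theorem~\ref{thm:log} is case (i), applied at every point of $Y$.

Finally, the injectivity radius of a compact quotient is bounded below. If
$\Gamma$ is convex cocompact, let $\pi$ be the nearest-point projection onto a
nonempty, closed, convex, $\Gamma$-invariant subset of $X$ with compact
quotient. This map is equivariant and $1$-Lipschitz, so
$d(p,\gamma p)\geq d(\pi p,\gamma\pi p)$. The injectivity radius of $Y$ is
therefore everywhere at least its minimum over a compact set, which is
positive.
\end{proof}

\end{document}
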